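\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb R}
\newcommand\M{\mathbf M}
\newcommand\cS{\mathcal S}

\begin{document}
\title{Localization of Wavelets on Compact Manifolds\\ by Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geller and Mayeli proved that on a compact Riemannian manifold the kernel of
$f(t^2\Delta)$, where $f$ is a Schwartz function vanishing at $0$, decays rapidly
away from the diagonal at scale $t$, together with all its derivatives. If
$f\not\equiv0$, it is therefore a continuous $\cS$-wavelet. We give a short proof of
the full result. The decay comes from Taylor's formula for $f$ at each eigenvalue and
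from Leibniz's rule. Apart from the eigenfunction expansion, the only analytic facts
used are Sobolev's inequality and the basic global elliptic estimate. No wave equation,
heat kernel, resolvent bound or pseudodifferential operator is needed.

\medskip\noindent
{\footnotesize Keywords and phrases: \emph{Continuous Wavelets, Manifolds, Spectral
Theory, Kernel Estimates, Commutators.}\\
AMS Classification: 42C40, 58J50, 35P05, 47A60.}
\end{abstract}

\noindent{\bf Table of Contents}
\begin{itemize}\setlength\itemsep{0pt}
\item Section \ref{intro}: Introduction and Historical Comments
\item Section \ref{prelim}: Preliminaries on Manifolds
\item Section \ref{kernels}: Kernels
\item Section \ref{wavelets}: Continuous $\cS$-Wavelets on Manifolds
\item Section \ref{app}: A Technical Lemma
\end{itemize}

\section{Introduction}\label{intro}

Write $\cS(\RR^+)$ for the smooth functions on $[0,\infty)$ which decay rapidly together
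with all their derivatives. For $f\in\cS(\RR^+)$ and $t>0$, let $K_t=K_t^f$ be the kernel
of $f(t^2\Delta)$, where $\Delta$ is the nonnegative Laplacian.

On $\RR^n$ these kernels have size $O(t^{-n})$, and each derivative costs a factor
$t^{-1}$. Their decay is explained by the identity
\begin{equation}\label{model}
(y_i-x_i)\,K^f_t(x,y)=-2t^2\,\partial_{x_i}K^{f'}_t(x,y),
\end{equation}
which shows that multiplication by $y_i-x_i$ gains a factor $t$. The operator
$-2\partial_{x_i}$ in (\ref{model}) is the commutator $[\Delta,x_i]$. In this form the
identity has a counterpart on any compact manifold, and our plan is to use it in the
same way.

From now on $\M$ is a smooth, compact, connected Riemannian manifold without boundary,
of dimension $n\geq1$, with distance $d$, volume measure $\mu$ and Laplace--Beltrami
operator $\Delta\geq0$. Differential operators have smooth coefficients, and $P$ is the
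orthogonal projection of $L^2(\M)$ onto the constants. The following notion is due to
Geller and Mayeli \cite{GM}.

\begin{definition}\label{def}
Let $K_t(x,y)$ be smooth on $(0,\infty)\times\M\times\M$, and let $T_t$ be the
corresponding integral operators. One calls $K_t$ a {\em continuous $\cS$-wavelet} if:
\begin{itemize}
\item[(i)] there is $c>0$ with
$\int_0^\infty\|T_tF\|_2^2\,\frac{dt}t=c\,\|(I-P)F\|_2^2$ for every $F\in L^2(\M)$;
\item[(ii)] $T_t1=T_t^*1=0$ for every $t>0$;
\item[(iii)] given an integer $N\geq0$ and differential operators $X$, $Y$ of orders
$j$, $k$, acting in $x$ and $y$ respectively, there is $C$ such that, for every $t>0$,
\begin{equation}\label{loc}
\Big(\frac{d(x,y)}t\Big)^N|XYK_t(x,y)|\leq C\,t^{-n-j-k}\qquad(x,y\in\M).
\end{equation}
\end{itemize}
\end{definition}

The main result of \cite{GM} (Lemma 4.1, Remark 4.2 and Theorem 5.3 there) consists of
the next two statements. All the difficulty lies in the first.

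\medskip\noindent
{\bf Theorem \ref{main}.} {\em Let $f\in\cS(\RR^+)$. Then $K_t^f$ satisfies (\ref{loc})
for $0<t\leq1$. If $f(0)=0$, it satisfies (\ref{loc}) for all $t>0$.}

\medskip\noindent
{\bf Theorem \ref{wav}.} {\em If $0\not\equiv f\in\cS(\RR^+)$ and $f(0)=0$, then $K^f_t$
is a continuous $\cS$-wavelet.}

\medskip
Here is the idea, when $X$ and $Y$ are absent. Let $A_0$ be multiplication by a smooth
function $\chi$, and put $A_{q+1}=[\Delta,A_q]$. If $\Delta u=\lambda u$, then
$(\Delta-\lambda)^q(\chi u)=A_qu$. So we compute $f(t^2\Delta)(\chi u)$ by expanding
$f$ about $t^2\lambda$. Summing over the eigenfunctions gives the counterpart of
(\ref{model}):
\[
\chi(y)K^f_t(x,y)=\sum_{q<Q}\frac{t^{2q}}{q!}\,
\big[A_qK_t^{f^{(q)}}(\cdot,y)\big](x)+\text{remainder}.
\]
Since $A_Q$ has order at most $Q$, rather than $2Q$, the remainder is negligible for
large $Q$. Now let $\chi$ behave like $d(x,\cdot)^{2N}$. In the $q$th term there are $2q$
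derivatives, and at least $2N$ of them must fall on $\chi$ if the term is to survive at
$x$. That term is therefore $O(t^{2q}\,t^{-n-(2q-2N)})=O(t^{2N-n})$, which is the
required bound.

For completeness, Section \ref{wavelets} also contains the characterization of H\"older
continuity in \cite[Theorem 5.5]{GM}. There we follow the argument of Holschneider and
Tchamitchian \cite{HT}, as \cite{GM} does.

\subsection{Historical comments}

Forerunners of Theorem \ref{main} were found by Seeger and Sogge \cite{SeSo} and, on the
sphere, by Narcowich, Petrushev and Ward \cite{NPW}. The general methods known to us
first establish localization for some other function of $\Delta$, and then transfer it
to $f$. In alphabetical order:
\begin{itemize}
\item Burq, G\'erard and Tzvetkov \cite{BGT} construct a semiclassical parametrix for the
resolvent, and pass to compactly supported $f$ by the Helffer--Sj\"ostrand formula.
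\item Cheeger, Gromov and Taylor \cite{CGT} write the operator as a Fourier integral of
wave propagators. The finite propagation speed theorem gives $L^2$ bounds between
separated balls, and interior elliptic estimates make them pointwise. To reach
(\ref{loc}), one applies the latter in both variables, on balls of radius comparable to
$t$, with constants uniform under rescaling. This is the simplest earlier route we know.
Filbir and Mhaskar \cite{FM}, and Kerkyacharian and Petrushev \cite{KP}, combine finite
propagation speed with heat kernel bounds in much more general settings.
\item Geller and Mayeli \cite{GM} split $f$ into two pieces. They use Strichartz's
pseudodifferential functional calculus \cite{Str} for both, and finite propagation speed
as well for one of them.
\item Germinet and Klein \cite{GK}, and Jensen and Nakamura \cite{JN}, treat
Schr\"odinger operators on $\RR^n$, starting from weighted or commutator bounds for the
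resolvent.
\end{itemize}
The proof below needs neither the auxiliary localization theorem nor the transfer. Its
one elliptic estimate is global, does not involve $t$, and says nothing about decay.
(The other methods also rely on ellipticity, to handle $X$ and $Y$.)

The ingredients have their own history.
\begin{itemize}
\item Expansions of $[f(H),A]$ in iterated commutators go back at least to Sigal and
Soffer \cite{SiSo}; see also Connes and Moscovici \cite{CM}. General versions, proved
with almost analytic extensions, are given by Rasmussen \cite{Ras} and by Hekkelman,
McDonald and van Nuland \cite{HMN}. Formula (\ref{expand}) below is such an expansion,
and these are the works closest to our method.
\item Identity (\ref{eig}) is a familiar device for estimating matrix elements between
eigenfunctions. See Delort and Szeftel \cite{DS}, or \cite[Lemma 4.1]{Dim} for a recent
use.
\item Lemma \ref{size} is the standard Sobolev bound for the spectral function; compare
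\cite[\S17.5]{Hor}.
\end{itemize}
None of these results is assumed here. What we have not seen elsewhere is the
observation that the expansion, taken one eigenfunction at a time and evaluated at a zero
of $\chi$, gives (\ref{loc}) by a count of derivatives.

\section{Preliminaries on Manifolds}\label{prelim}

We fix a finite atlas and a partition of unity, and use them to define the norms
$\|\cdot\|_{C^j}$. Constants $C$ never depend on $t$, on the points $x,y$, or on the
indices of eigenfunctions. We use three textbook facts; for the first two see
\cite[Chapters 4 and 5]{Tay}.
\begin{itemize}
\item $L^2(\M)$ has an orthonormal basis of smooth real eigenfunctions $u_l$ of $\Delta$,
with $u_0$ constant and eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots\to\infty$.
Put $\hat v(l)=\int vu_l\,d\mu$. The elliptic estimate says that, for each integer
$s\geq0$,
\[
\|v\|_{H^s}:=\Big(\sum_l(1+\lambda_l)^s|\hat v(l)|^2\Big)^{1/2}
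\]
is equivalent on $C^\infty(\M)$ to the Sobolev norm defined in charts. So a differential
operator of order $k$ is bounded from $H^{s+k}$ to $H^s$, with norm controlled by
finitely many derivatives of its coefficients.
\item Sobolev's inequality: for $w\in C_c^\infty(\RR^n)$ and an integer $s>|\beta|+n/2$,
\[
\|\partial^\beta w\|_\infty\leq C\Big(\|w\|_2+\sum_{|\gamma|=s}\|\partial^\gamma w\|_2\Big).
\]
Consequently the eigenfunction expansion of a smooth function on $\M$ converges
uniformly.
\item The function $d^2$ is smooth near the diagonal of $\M\times\M$. Patching it to the
constant $1$ with a cutoff, we get a smooth function $\rho$ on $\M\times\M$ with
$\rho=d^2$ near the diagonal and $d^2\leq C\rho$ everywhere.
\end{itemize}

\begin{lemma}\label{size}
Let $X,Y$ be differential operators of orders at most $j,k$, and let $s>\max(j,k)+n/2$
be an integer. For $0<t\leq1$ and $x,y\in\M$,
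\begin{equation}\label{sum}
\sum_l(1+t^2\lambda_l)^{-s}\,|Xu_l(x)|\,|Yu_l(y)|\leq Ct^{-n-j-k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in C^\infty(\M)$. Apply Sobolev's inequality to $w(t\,\cdot)$, where $w$ runs over
the pieces of $v$ in the charts. Since $t^2(1+\lambda_l)\leq1+t^2\lambda_l$, we get
\[
t^{j+n/2}|Xv(x)|\leq C\big(\|v\|_2+t^s\|v\|_{H^s}\big)
\leq C\Big(\sum_l(1+t^2\lambda_l)^s|\hat v(l)|^2\Big)^{1/2}.
\]
Take $v=\sum_{l\leq L}(1+t^2\lambda_l)^{-s}\,\overline{Xu_l(x)}\,u_l$ and let
$L\to\infty$. This gives
\[
\sum_l(1+t^2\lambda_l)^{-s}|Xu_l(x)|^2\leq Ct^{-n-2j}.
\]
The same holds for $Y$ and $k$, and (\ref{sum}) follows by Cauchy--Schwarz.
\end{proof}

In particular $\sum_l(1+\lambda_l)^{-n}u_l(y)^2\leq C$. As
$2|u_l(y)|\leq u_l(y)^2+\int u_l^2\,d\mu$, we also have
\begin{equation}\label{crude}
\sum_l(1+\lambda_l)^{-n}|u_l(y)|\leq C.
\end{equation}

\section{Kernels}\label{kernels}

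For $g\in\cS(\RR^+)$, the kernel of $g(t^2\Delta)$ is
\begin{equation}\label{ker}
K^g_t(x,y)=\sum_lg(t^2\lambda_l)\,u_l(x)u_l(y).
\end{equation}
The coefficients and their $t$-derivatives decay faster than any power of $\lambda_l$,
locally uniformly in $t>0$. So (\ref{sum}) at scale $1$ shows that the series converges
in $C^\infty((0,\infty)\times\M\times\M)$. At scale $t$, (\ref{sum}) shows that for each
integer $p\geq0$,
\begin{equation}\label{Cp}
\|K^g_t(\cdot,y)\|_{C^p}\leq Ct^{-n-p}\qquad(0<t\leq1,\ y\in\M).
\end{equation}

\begin{theorem}\label{main}
Let $f\in\cS(\RR^+)$. Then $K_t=K_t^f$ satisfies (\ref{loc}) for $0<t\leq1$. If $f(0)=0$,
it satisfies (\ref{loc}) for all $t>0$.
\end{theorem}

\begin{proof}
First let $0<t\leq1$. Fix $x\in\M$ and an integer $N\geq0$, and put
$\chi=\rho(x,\cdot)^N$. The derivatives of $\chi$ are bounded independently of $x$, and
those of order less than $2N$ vanish at $x$. Since $d^2\leq C\rho$, and $r^N\leq1+r^{2N}$
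for $r\geq0$, it is enough to prove for every $N$ that
\begin{equation}\label{goal}
|\chi(y)\,XYK_t(x,y)|\leq Ct^{2N-n-j-k}.
\end{equation}

Let $Y'$ be the transpose of $Y$ with respect to $\mu$, and define
\[
A_0v=Y'(\chi v),\qquad A_{q+1}=\Delta A_q-A_q\Delta .
\]
Commuting with $\Delta$ raises the order of a differential operator by at most one, so
$A_q$ has order at most $k+q$. Its coefficients are bounded in $C^\infty$, independently
of $x$. By induction on $q$,
\begin{equation}\label{eig}
A_qu_l=(\Delta-\lambda_l)^qA_0u_l .
\end{equation}
Set $s=j+n$ and $Q=s+k+2N+2n$, and define $e_l\in C^\infty(\M)$ by
\begin{equation}\label{expand}
f(t^2\Delta)A_0u_l=\sum_{q<Q}\frac{t^{2q}}{q!}f^{(q)}(t^2\lambda_l)\,A_qu_l+e_l .
\end{equation}
By the definition of $Y'$, the smooth function $y\mapsto\chi(y)XYK_t(x,y)$ has $l$th
coefficient $[Xf(t^2\Delta)A_0u_l](x)$. By (\ref{expand}) and (\ref{ker}), its
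eigenfunction expansion therefore reads
\begin{equation}\label{key}
\chi(y)\,XYK_t(x,y)=\sum_{q<Q}\frac{t^{2q}}{q!}
\big[XA_qK_t^{f^{(q)}}(\cdot,y)\big](x)+\sum_l(Xe_l)(x)\,u_l(y).
\end{equation}

{\em The first sum.} For smooth $v$, the function $XA_qv$ is a linear combination of the
functions $X\Delta^iY'(\chi\,\Delta^{q-i}v)$, $0\leq i\leq q$. Expand these by Leibniz's
rule. In each term $\chi$ and $v$ share at most $j+k+2q$ derivatives, and the term
vanishes at $x$ unless $\chi$ receives at least $2N$ of them. Put $p=j+k+2q-2N$. Then
$(XA_qv)(x)=0$ if $p<0$, and $|(XA_qv)(x)|\leq C\|v\|_{C^p}$ otherwise. By (\ref{Cp}),
each term of the first sum is bounded by
\[
Ct^{2q}\,t^{-n-p}=Ct^{2N-n-j-k}.
\]

{\em The second sum.} Let $R(a,b)=f(a)-\sum_{q<Q}f^{(q)}(b)(a-b)^q/q!$. Taylor's formula
gives $|R(a,b)|\leq C|a-b|^Q(1+b)^{-Q}$ for $a,b\geq0$ (Lemma \ref{taylor}). By
(\ref{eig}),
\[
\hat e_l(m)=R(t^2\lambda_m,t^2\lambda_l)\,\widehat{A_0u_l}(m),\qquad
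\widehat{A_Qu_l}(m)=(\lambda_m-\lambda_l)^Q\,\widehat{A_0u_l}(m).
\]
Hence $|\hat e_l(m)|\leq C(t^{-2}+\lambda_l)^{-Q}|\widehat{A_Qu_l}(m)|$ for every $m$.
Since $A_Q$ has order at most $k+Q$,
\[
\|e_l\|_{H^s}\leq C\,\frac{\|A_Qu_l\|_{H^s}}{(t^{-2}+\lambda_l)^{Q}}
\leq C\,\frac{(1+\lambda_l)^{(s+k+Q)/2}}{t^{-2N}(1+\lambda_l)^{Q-N}}
=Ct^{2N}(1+\lambda_l)^{-n}.
\]
Sobolev's inequality gives $|(Xe_l)(x)|\leq C\|e_l\|_{H^s}$. By (\ref{crude}), the second
sum in (\ref{key}) is thus bounded by $Ct^{2N}$. This proves (\ref{goal}).

\smallskip
Finally let $t\geq1$ and $f(0)=0$. Since $\lambda_1>0$, for every integer $\sigma\geq0$
we have $|f(t^2\lambda_l)|\leq C_\sigma t^{-2\sigma}(1+\lambda_l)^{-\sigma}$ for all
$l\geq0$. By (\ref{sum}) at scale $1$, $|XYK_t(x,y)|\leq C_\sigma t^{-2\sigma}$ for all
large $\sigma$. As $d(x,y)/t$ is bounded, (\ref{loc}) follows.
\end{proof}

\begin{remark}
Derivatives in $t$ are covered too. For $m\geq1$ we have $t^m\partial_t^mK^f_t=K^g_t$,
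where $g=D(D-1)\cdots(D-m+1)f$ and $(Df)(a)=2af'(a)$. Here $g\in\cS(\RR^+)$ and $g(0)=0$.
So $\partial_t^mK_t^f$ satisfies (\ref{loc}) with $t^{-n-j-k-m}$ on the right.
\end{remark}

\section{Continuous $\cS$-Wavelets on Manifolds}\label{wavelets}

\begin{theorem}\label{wav}
If $0\not\equiv f\in\cS(\RR^+)$ and $f(0)=0$, then $K^f_t$ is a continuous $\cS$-wavelet.
\end{theorem}

\begin{proof}
Condition (iii) of Definition \ref{def} is Theorem \ref{main}. Condition (ii) holds
because $\Delta1=0$ and $f(0)=0$. For (i), the number
$c=\int_0^\infty|f(t^2)|^2\,dt/t$ is finite and positive, and Parseval's identity gives
\[
\int_0^\infty\|T_tF\|_2^2\,\frac{dt}t
=\sum_{l\geq1}|\hat F(l)|^2\int_0^\infty|f(t^2\lambda_l)|^2\,\frac{dt}t
=c\,\|(I-P)F\|_2^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{holder}
Let $K_t$ be any continuous $\cS$-wavelet, and let $F\in L^2(\M)$.
\begin{itemize}
\item[(a)] If $0<\alpha\leq1$ and $F$ is $\alpha$-H\"older, then
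$\|T_tF\|_\infty\leq Ct^\alpha$ for all $t>0$.
\item[(b)] If $0<\alpha<1$ and $\|T_tF\|_\infty\leq Ct^\alpha$ for all $t>0$, then $F$
agrees almost everywhere with an $\alpha$-H\"older function.
\end{itemize}
\end{theorem}

\begin{proof}
Balls of radius $r$ have measure at most $Cr^n$. Summing over dyadic annuli gives
$\int(1+d(x,y)/t)^{-n-1}d\mu(y)\leq Ct^n$, so (\ref{loc}) implies
\begin{equation}\label{L1}
\int d(x,y)^\alpha|K_t(x,y)|\,d\mu(y)\leq Ct^\alpha,\qquad
\int\big(|K_t(x,y)|+t|\nabla_yK_t(x,y)|\big)\,d\mu(x)\leq C.
\end{equation}
By (ii), $T_tF(x)=\int K_t(x,y)(F(y)-F(x))\,d\mu(y)$, and the first bound gives (a).

For (b), put $G_t=T_t^*T_tF$. The second bound in (\ref{L1}) gives
$\|G_t\|_\infty+t\|\nabla G_t\|_\infty\leq Ct^\alpha$, and $|K_t|\leq Ct^{-n}$ gives
$\|G_t\|_\infty\leq Ct^{\alpha-n}$. Thus $G=\int_0^\infty G_t\,dt/t$ converges absolutely
and uniformly, and
\[
|G(y)-G(z)|\leq C\int_0^\infty\min\big(t^\alpha,\ d(y,z)\,t^{\alpha-1}\big)\frac{dt}t
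\leq C\,d(y,z)^\alpha .
\]
Polarizing (i), we find
$\langle G,H\rangle=\int_0^\infty\langle T_tF,T_tH\rangle\,dt/t=c\langle(I-P)F,H\rangle$
for every $H\in L^2(\M)$. Hence $F=PF+G/c$ almost everywhere.
\end{proof}

\section{Appendix: A Technical Lemma}\label{app}

This is the form of Taylor's formula used in Section \ref{kernels}.

\begin{lemma}\label{taylor}
Let $f\in\cS(\RR^+)$ and let $Q\geq1$ be an integer. There is $C$ such that, for all
$a,b\geq0$,
\[
\Big|f(a)-\sum_{q<Q}\frac{f^{(q)}(b)}{q!}(a-b)^q\Big|\leq Ch^Q,
\qquad\text{where } h=\frac{|a-b|}{1+b}.
\]
\end{lemma}

\begin{proof}
We have $|f^{(q)}(\xi)|\leq C(1+\xi)^{-q}$ for $0\leq q\leq Q$. If $h\leq1/2$, then
$1+\xi\geq(1+b)/2$ for $\xi$ between $a$ and $b$, and the usual bound on the Taylor
remainder applies. If $h>1/2$, then $|f(a)|\leq C$ and the $q$th term is at most $Ch^q$
in modulus, so each of them is $O(h^Q)$.
\end{proof}

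\end{document}
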